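\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Weighted Remez-Type Inequality\\
on a Quasismooth Curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Andrievskii's $L_p$ Remez-type inequality for algebraic polynomials and
$A_\infty$ measures on a quasismooth curve is derived directly from
Harnack's inequality and the maximum principle. The argument covers all
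$0<p<\infty$.
\end{abstract}

\section{Introduction}

A Remez-type inequality bounds a polynomial on a set by its size outside
an exceptional subset of small measure; see the survey \cite{erd93}.
Three such results lead to the theorem considered in this note.

We write $|S|$ for the length of a Borel set $S\subset\C$,
$\|\cdot\|_{C(S)}$ for the supremum norm on $S$, and $\bP_n$ for the
complex polynomials of degree at most $n\in\N$. On the unit circle $\T$,
a theorem of Erd\'elyi \cite{erd92} gives $\|p_n\|_{C(\T)}\le e^{2sn}$
whenever $p_n\in\bP_n$ satisfies $|p_n|\le1$ outside a subset of $\T$ of
length at most $s\le\pi/2$.

Mastroianni and Totik \cite{mastot} found a weighted integral version.
For a trigonometric polynomial $T_n$ of degree $n$, an $A_\infty$ weight
$W$, and $1\le p<\infty$, it reads
\begin{equation}\label{1.1}
\int_{[0,2\pi]}|T_n|^pW\le Ce^{Csn}\int_{[0,2\pi]\setminus E}|T_n|^pW,
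\qquad |E|\le s\le1,
\end{equation}
with $C=C(W,p)$. For $0<p<1$ see \cite{erd99}; for the extremal sets $E$
in the unweighted case see \cite{gortik}.

Andrievskii and Ruscheweyh \cite{andrus} replaced the circle by a
{\it quasismooth} curve. This is a rectifiable Jordan curve
$\Ga\subset\C$ on which the shorter arc $\Ga(z,\z)$ joining two points
satisfies
\begin{equation}\label{1.2}
|\Ga(z,\z)|\le\La|z-\z|,\qquad z,\z\in\Ga,
\end{equation}
for some $\La\ge1$. Such a curve is fixed from now on. Let $\Om$ be its
exterior in the extended plane, and let $\Phi$ map $\Om$ conformally onto
the exterior of the unit disk, with $\Phi(\infty)=\infty$. Writing $d$
for Euclidean distance, define the level curves $\Ga_\de$, $\de>0$, and
the numbers $\de(s)$, $s>0$, by
\[
\Ga_\de:=\{\z\in\Om:|\Phi(\z)|=1+\de\},\qquad d(\Ga,\Ga_{\de(s)})=s.
\]
By \cite[Theorem 2]{andrus}, if $|p_n|\le1$ on $\Ga$ outside a set of
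length at most $s<(\diam\Ga)/2$, then
\begin{equation}\label{1.3}
\|p_n\|_{C(\Ga)}\le\exp(C\de(s)n),\qquad C=C(\Ga).
\end{equation}

Andrievskii \cite[Theorem 1]{and} then carried (\ref{1.1}) over to $\Ga$,
with $\de(s)$ in place of $s$. His proof, the only one we know of, starts
from (\ref{1.3}) for generalized polynomials. It passes to an unweighted
$L_p$ inequality, then to an averaged weight by means of rapidly
decreasing polynomial kernels, and finally to the given measure by means
of a weighted Bernstein-type inequality. Distortion estimates for
quasiconformal mappings are used throughout.

The purpose of this note is to prove that theorem without any of these
tools. We cut $\Ga$ into equal arcs, each at least four times as long as
the whole exceptional set, and select some of them, called peak arcs. The
peak arcs control the integral over $\Ga$, and away from each of them
$|p_n|^p$ grows along $\Ga$ no faster than a fixed power of the distance.
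Two applications of the maximum principle, with the same logarithmic
potential, show that $|p_n|$ is then large on three quarters of the arc.
It remains to apply the definition of an $A_\infty$ measure.

The ingredients have well-known ancestors. Reduction to a local
Remez-type estimate on ``good'' intervals is the scheme of Kovrijkine
\cite{kov}, who selects the intervals by Bernstein's inequality; see
\cite{fri} for a recent form of the local estimate. Our selection rule is
a discrete variant of Peetre's maximal function \cite{pee}, which Dai
\cite{dai} applied to weighted polynomial inequalities on the sphere.
Harmonic measure is used for a related problem on the sphere in
\cite{marort}. The two halves of the proof of Lemma~\ref{lem3} adapt the
classical proofs of the Bernstein--Walsh lemma and of the two-constants
theorem (see \cite{ran}).

\section{Main Results}

As in \cite{and}, the class $A_\infty(\Ga)$ consists of the finite Borel
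measures $\nu$ on $\Ga$ for which, with some $\la=\la_\nu\ge1$,
\begin{equation}\label{2.1}
\nu(J)\le\la\,\nu(S)
\end{equation}
whenever $J\subset\Ga$ is an arc and $S\subset J$ is a Borel set with
$|S|\ge|J|/2$.

\begin{theorem}\label{th1}
Suppose that $\nu\in A_\infty(\Ga)$, $0<p<\infty$, and
$0<s\le|\Ga|/12$. Then for every Borel set $E\subset\Ga$ with $|E|\le s$
and every $p_n\in\bP_n$, $n\in\N$,
\begin{equation}\label{2.2}
\int_\Ga|p_n|^p\,d\nu\le
c_1\exp(c_2\,p\,\de(s)n)\int_{\Ga\setminus E}|p_n|^p\,d\nu,
\end{equation}
where $c_1=c_1(\La,\la)$ and $c_2=c_2(\La)$.
\end{theorem}

Since $|\Ga|\ge2\diam\Ga$, this contains \cite[Theorem 1]{and}, where
$p\ge1$, $s<(\diam\Ga)/12$, and the constants depend on $\Ga$, $\la$,
and $p$. The order $\de(s)n$ of the exponent is shown to be sharp in
\cite[Theorem 2]{and}.

For $s\le|\Ga|/12$, the uniform estimate (\ref{1.3}) now becomes a
corollary. Indeed, let $\nu$ be arclength and
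$E=\{z\in\Ga:|p_n(z)|>1\}$, take $p$-th roots in (\ref{2.2}), and let
$p\to\infty$.

The Nikolskii-type inequality \cite[Theorem 3]{and} also follows, without
the restriction $p\ge1$. Put $d_n:=d(\Ga,\Ga_{1/n})$, so that $d_n\to0$
as $n\to\infty$.

\begin{theorem}\label{th2}
Suppose that $\nu\in A_\infty(\Ga)$, $d\nu=w\,|dz|$, and $0<p<q<\infty$.
If $d_n\le|\Ga|/12$, then every $p_n\in\bP_n$ satisfies
\begin{equation}\label{2.3}
\left(\int_\Ga|p_n|^qw\,|dz|\right)^{1/q}\le c_3\,d_n^{1/q-1/p}
\left(\int_\Ga|p_n|^pw^{p/q}\,|dz|\right)^{1/p},
\end{equation}
where $c_3=(c_1e^{c_2q})^{1/p}$.
\end{theorem}

\section{Auxiliary Constructions and Results}

We rely on two textbook facts \cite[Theorems 1.3.1 and 2.3.1]{ran}.

{\it Harnack's inequality.} If $v$ is positive and harmonic in the open
disk with center $\z$ and radius $R$, and $|\z'-\z|=r<R$, then
$v(\z)\le\frac{R+r}{R-r}\,v(\z')$.

{\it The maximum principle.} If $v$ is subharmonic in an open set
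$G\subset\C$ and $\limsup v\le A$ at every boundary point of $G$,
including $\infty$ when $G$ is unbounded, then $v\le A$ in $G$.

Set $g:=\log|\Phi|$ in $\Om$ and $g:=0$ elsewhere. This function is
nonnegative and continuous in $\C$, harmonic in $\C\setminus\Ga$, and
$g(\z)=\log|\z|+O(1)$ as $\z\to\infty$.

\begin{lemma}\label{lem1}
If $s>0$, $t\ge1$, and $d(\z,\Ga)\le ts$, then $g(\z)\le2t\,\de(s)$.
\end{lemma}

\begin{proof}
We may assume that $\z\in\Om$. Let $\xi$ be a point of $\Ga$ nearest to
$\z$, and let $R:=|\z-\xi|$. Since $g(\xi)=0$ and $\Ga_{\de(s)}$ has no
points at distance less than $s$ from $\xi$, continuity gives
\[
g(\z')\le\log(1+\de(s))\le\de(s),\qquad|\z'-\xi|\le s.
\]
This settles the case $R\le s$. If $R>s$, take $\z'$ on the segment
$[\xi,\z]$ with $|\z'-\xi|=s$. The open disk with center $\z$ and radius
$R$ lies in $\Om$, so Harnack's inequality yields
$g(\z)\le\frac{2R-s}{s}\,g(\z')\le2t\,\de(s)$.
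\end{proof}

In the next two lemmas, $J\subset\Ga$ is a closed arc of length $\ell$,
$0<\ell\le|\Ga|/2$, a point $z\in J$ is fixed, and
\[
L(\z):=\log\left(1+\frac{|\z-z|}{\ell}\right),\qquad
b:=8\int_0^1\log\left(1+\frac{4\La}{t}\right)dt.
\]

\begin{lemma}\label{lem2}
Let $S\subset J$ be compact with $|S|\ge\ell/4$. Then the function
\[
h(\z):=b+\frac1{|S|}\int_S\log\frac{|\z-\xi|}{\ell}\,|d\xi|,
\]
which is harmonic in $\C\setminus S$, satisfies $L\le h\le L+b$ in $\C$.
\end{lemma}

\begin{proof}
The upper bound holds because $|\z-\xi|\le\ell+|\z-z|$ for $\xi\in J$.
For the lower bound, let $\xi_0$ be a point of $J$ nearest to $\z$. If
$\xi\in J$ and the subarc of $J$ from $\xi_0$ to $\xi$ has length $t$,
then (\ref{1.2}) gives $t\le\La|\xi-\xi_0|\le2\La|\z-\xi|$. Also,
$\ell+|\z-z|\le2\ell+|\z-\xi|$. Integrating on each side of $\xi_0$, we
obtain
\begin{align*}
L(\z)+b-h(\z)
&=\frac1{|S|}\int_S\log\frac{\ell+|\z-z|}{|\z-\xi|}\,|d\xi|
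\le\frac4\ell\int_J\log\left(1+\frac{2\ell}{|\z-\xi|}\right)|d\xi|\\
&\le\frac8\ell\int_0^\ell\log\left(1+\frac{4\La\ell}{t}\right)dt=b.
\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem3}
Let $\ell\le8s$, $a>0$, $p>0$, and $0\not\equiv p_n\in\bP_n$. Put
$f:=|p_n|^p$ and $M:=\|f\|_{C(J)}$, and suppose that
\begin{equation}\label{3.1}
f(\z)\le M(2\La)^a\left(1+\frac{|\z-z|}{\ell}\right)^a,\qquad\z\in\Ga.
\end{equation}
Then, with a constant $c=c(\La)>0$ and $B:=c\,(a+p\,\de(s)n)$, the set
\[
S:=\{\z\in J:f(\z)\le e^{-2B}M\}
\]
has length less than $\ell/4$.
\end{lemma}

\begin{proof}
Take $c:=\max\{3b+2+\log(2\La),\,16e^{2b+2}\}$. Suppose that the compact
set $S$ has length at least $\ell/4$, and let $h$ be given by
Lemma~\ref{lem2}. The function $u:=\log(f/M)$ is subharmonic in $\C$.

First we bound $u$ near $J$. The function
\[
v_1:=u-pn\,g-ah
\]
is subharmonic in $\C\setminus\Ga$. It tends to $-\infty$ at $\infty$,
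since $u-pn\,g$ is bounded above there and $h\ge L$. Moreover,
$v_1\le u-aL$ in $\C$, where the right-hand side is upper semicontinuous
and, by (\ref{3.1}), at most $a\log(2\La)$ on $\Ga$. By the maximum
principle, $v_1\le a\log(2\La)$ in $\C$.

The set $D:=\{\z:L(\z)<2b+2\}$ is a disk with center $z$ and radius less
than $8e^{2b+2}s$. It contains $J$, because $L\le\log2<1$ on $J$. In $D$
we have $g\le16e^{2b+2}\de(s)$ by Lemma~\ref{lem1} and $h\le3b+2$ by
Lemma~\ref{lem2}. Hence
\begin{equation}\label{3.2}
u\le a\log(2\La)+ah+pn\,g\le B\quad\text{in }D.
\end{equation}

Next, the function
\[
v_2:=u+2B-\frac{3B}{2b+2}\,h
\]
is subharmonic in $D\setminus S$. Its upper limits on $\partial D$ are
nonpositive by (\ref{3.2}) and the inequality $h\ge L$. So are its upper
limits on $S$, since $u$ is upper semicontinuous, $u\le-2B$ on $S$, and
$h\ge0$. Therefore $v_2\le0$ in $D\setminus S$. However, a point of $J$
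at which $f=M$ belongs to $D\setminus S$. At that point $u=0$ and
$h\le b+1$, so that $v_2\ge B/2>0$, a contradiction.
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume that $\nu\ne0$ and $p_n\not\equiv0$. Divide $\Ga$ into
$N:=\lfloor|\Ga|/(4s)\rfloor\ge3$ consecutive closed arcs
$J_1,\dots,J_N$ of equal length $\ell$. Then $4s\le\ell\le8s$ and
$\ell\le|\Ga|/3$. Put
\[
f:=|p_n|^p,\qquad M_k:=\|f\|_{C(J_k)},\qquad x_k:=M_k\,\nu(J_k),
\]
\[
\si_{jk}:=1+\min\{|j-k|,\,N-|j-k|\}.
\]
Call $k$ a {\it peak} if $x_j\le\si_{jk}^2x_k$ for all $j$, and let $K$
be the set of peaks.

We first show that the peaks control the whole integral. Given $j$,
choose $k$ to maximize $x_k\si_{jk}^{-2}$. Then
$x_j\le x_k\si_{jk}^{-2}$, as $\si_{jj}=1$. The triangle inequality for
the distance modulo $N$ gives $\si_{ji}\le\si_{jk}\si_{ik}$, whence
\[
x_i\le(\si_{ji}/\si_{jk})^2x_k\le\si_{ik}^2x_k\quad\text{for all }i.
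\]
Thus $k\in K$. Since
$\sum_j\si_{jk}^{-2}\le1+2\sum_{m\ge2}m^{-2}<3$, it follows that
\begin{equation}\label{4.1}
\int_\Ga f\,d\nu\le\sum_{j=1}^Nx_j
\le\sum_{j=1}^N\sum_{k\in K}x_k\si_{jk}^{-2}\le3\sum_{k\in K}x_k.
\end{equation}

Next we verify (\ref{3.1}) for the peak arcs, with $a:=2+2\log_2\la$.
Any two arcs $J_j$ and $J_k$ lie in a common arc of length
$\si_{jk}\ell$. We can enlarge $J_j$ to that arc in
$\lceil\log_2\si_{jk}\rceil\le2\log_2\si_{jk}$ steps, at most doubling
the length each time. Hence, by (\ref{2.1}),
\[
\nu(J_k)\le\la^{2\log_2\si_{jk}}\nu(J_j)=\si_{jk}^{a-2}\,\nu(J_j).
\]
In particular, every $\nu(J_j)$ is positive, and for $k\in K$ we get
$M_j\le\si_{jk}^aM_k$ for all $j$. If $z\in J_k$ and $\z\in J_j$, then
$(\si_{jk}-2)\ell\le|\Ga(z,\z)|\le\La|\z-z|$. Consequently,
\[
f(\z)\le\si_{jk}^aM_k\le
M_k(2\La)^a\left(1+\frac{|\z-z|}{\ell}\right)^a,\qquad k\in K,
\]
which is (\ref{3.1}) for $J=J_k$.

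By Lemma~\ref{lem3}, for $k\in K$ the set
\[
A_k:=\{\z\in J_k\setminus E:f(\z)>e^{-2B}M_k\}
\]
has length at least $3\ell/4-s\ge\ell/2$. So (\ref{2.1}) gives
\begin{equation}\label{4.2}
x_k\le\la M_k\,\nu(A_k)\le\la e^{2B}\int_{J_k\setminus E}f\,d\nu,
\qquad k\in K.
\end{equation}
No point belongs to more than two of the arcs $J_k$. Therefore
(\ref{4.1}) and (\ref{4.2}) imply
\[
\int_\Ga f\,d\nu\le6\la e^{2B}\int_{\Ga\setminus E}f\,d\nu.
\]
This is (\ref{2.2}) with $c_1=6\la e^{2ca}$ and $c_2=2c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The deduction is that of \cite[Theorem 5.5]{mastot} and
\cite[Theorem 3]{and}. Let $F:=|p_n|^qw$ and $I:=\int_\Ga F\,|dz|$; we
may assume that $w$ is a Borel function and $I>0$. The set
$E:=\{z\in\Ga:F(z)>I/d_n\}$ has length at most $d_n$, and
$\de(d_n)=1/n$. Theorem~\ref{th1}, with exponent $q$ and $s=d_n$, gives
\[
I\le c_1e^{c_2q}\int_{\Ga\setminus E}F\,|dz|
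\le c_1e^{c_2q}\left(\frac I{d_n}\right)^{1-p/q}\int_\Ga F^{p/q}\,|dz|.
\]
Dividing by $I^{1-p/q}$ and taking $p$-th roots, we arrive at
(\ref{2.3}).
\end{proof}

\end{document}
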